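# A short proof of the Gadre–Tsai bounds on curve graph translation lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadre and Tsai proved that the least asymptotic translation length of a pseudo-Anosov map on the curve graph of a closed surface of genus $g$ has order $1/g^2$. We give a short proof with better constants on both sides. The lower bound comes from sorting the return times of the horizontal foliation to a single vertical segment. It uses no train tracks, Markov partitions, Perron–Frobenius theory or prior estimate of the stretch factor. The upper bound comes from a rotation composed with one squared Dehn twist.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, so that $|\chi|=2g-2$. A *curve* is an isotopy class of essential simple closed curves, and $i(\cdot,\cdot)$ is geometric intersection number. The curve graph joins disjoint curves by edges of length one, and $d_{\mathcal C}$ is its metric. For $f$ in the orientation-preserving mapping class group, put

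$$\ell(f)=\liminf_{j\to\infty}\frac{d_{\mathcal C}(\alpha,f^j\alpha)}{j},\qquad L_g=\inf\{\ell(f): f\text{ pseudo-Anosov}\}.$$

The number $\ell(f)$ does not depend on the curve $\alpha$.

### Previous results

Masur and Minsky [MM] proved that $L_g>0$. The main theorem of Gadre and Tsai [GT], in its January 2011 version, is

$$\frac1{162(2g-2)^2+6(2g-2)}<L_g\le\frac4{g^2+g-4}.\tag{GT}$$

Their lower bound combines the Bestvina–Handel algorithm, an analysis of real, infinitesimal and diagonal branches, Perron–Frobenius estimates, and the Masur–Minsky nesting lemma. Their upper bound follows a curve under iteration of Penner's example [Pe].

The best constants I know of are the following.

- The lower bound $1/(18\chi^2+30|\chi|)$, from the journal version of [GT], as quoted in [KS].
- The upper bound $1/(g^2-2g-1)$ for $g\ge3$, due to Kin and Shin [KS], who use fibered 3-manifolds and train tracks. It improves on (GT) for $g\ge4$.

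Margalit, Strenner, Taylor and Yurttaş [MSTY, §3] gave a flat-geometric proof of the lower bound in (GT). They show that a slope function varies by at most $72\chi^2$ on non-crossing saddle connections. Their proof uses a series of lemmas on saddle connections and rectangles, together with Penner's lower bound on stretch factors.

### What is new

Throughout, set

$$M=12g-12,\qquad N=\tfrac12M^2+2M=18\chi^2+12|\chi|.$$

**Theorem.** *For every $g\ge2$,*

$$\frac1{3N}\le L_g\le\frac1{g^2-g-1}.$$

This implies (GT) for every $g\ge2$, because

$$3N=54\chi^2+36|\chi|<162\chi^2+6|\chi|\quad\text{and}\quad g^2+g-4\le4(g^2-g-1).$$

If one also quotes Penner's bound, the same proof gives $L_g\ge1/(N+1)$, which improves the journal constant (§4).

As in [MSTY], we reduce the lower bound to a comparison of non-crossing saddle connections. The simplification lies in how they are compared, and rests on two observations.

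1. Suppose $f$ has stretch factor $\lambda$ and $f^k$ maps a vertical segment $I$ into itself. List the horizontal return times to $I$ in increasing order. Then each is at most $\lambda^k$ times the previous one. There are $O(g)$ return times and we can take $k=O(g)$, which accounts for the $g^2$.
2. Measure a saddle connection by the widest singularity-free right triangle whose hypotenuse it contains. A second saddle connection that enters this triangle without crossing the first must cut off a right triangle of its own.

The lower bound uses only the standard facts (F1)–(F3) below. The upper bound uses only the Nielsen–Thurston classification and the standard intersection inequality for Dehn twists.

Several ingredients are borrowed. The decomposition into strips is the classical first-return construction. Singularity-free rectangles and triangles along saddle connections appear in [MT]. Composing a rotation with twists is Penner's idea [Pe]. Related hyperelliptic examples appear in [HK, KS], and I claim no novelty for the maps themselves. Detecting pseudo-Anosov maps by twist inequalities is in the spirit of Fathi [Fa]. Frobenius numbers were used to study translation lengths by Strenner [St].

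## 2. The lower bound

### Standard facts

Let $f$ be a pseudo-Anosov homeomorphism with stretch factor $\lambda>1$. Its invariant foliations are the horizontal and vertical foliations of a flat metric with cone singularities. The map $f$ is affine. It multiplies horizontal lengths by $\lambda$ and vertical lengths by $1/\lambda$.

A *separatrix* is a horizontal or vertical ray starting at a singularity. A *saddle connection* is a straight segment with singular endpoints and no singularity in its interior. Two saddle connections *cross* if they meet transversally at a nonsingular point.

For the following facts, see [FLP, Exposés 5 and 9], [FM, Chapters 11 and 14] and [DLR, §2].

**(F1)** There are at most $M$ horizontal separatrices and at most $M$ vertical ones. Indeed, the prong numbers $\nu\ge3$ satisfy $\sum(\nu-2)=4g-4$, and $\nu\le3(\nu-2)$.

**(F2)** No saddle connection is horizontal or vertical, and every infinite horizontal ray is dense. By compactness, each nonempty open set therefore meets all sufficiently long horizontal segments.

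**(F3)** Every curve has a geodesic representative made of saddle connections, and $f$ carries such geodesics to such geodesics. The saddle connections representing disjoint curves do not cross. (In the CAT(0) universal cover, two geodesic lines that cross transversally meet only once and diverge in both directions. So no homotopy of the curves removes the crossing.)

All *rectangles* below have horizontal and vertical sides, and all *right triangles* have horizontal and vertical legs. They are mapped into $S$ by local isometries on their interiors, and their interiors contain no singularities. They need not be embedded. *Width* means horizontal extent, and *cross-sections* are horizontal.

A horizontal leaf, or a segment of it, is *regular* if the leaf runs into no singularity. All but countably many cross-sections of a rectangle or right triangle are regular.

### Return times

**Lemma 1.** *Let $R$ be a rectangle of width $d$ with singularities at two opposite corners. Then every regular horizontal segment of length at least $\lambda^Nd$ meets $R$. Moreover, $\lambda^N\ge2$.*

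*Proof.* Since $f$ preserves orientation, a power of $f$ that fixes one separatrix at a singularity fixes all separatrices there. Call the least such positive exponent the *period* of the singularity. Name the singular corners $p,q$ so that their periods satisfy $k\le k'$, and put $e=\operatorname{lcm}(k,k')$.

Periods are sizes of orbits of vertical separatrices. So by (F1), either $e=k=k'\le M$, or $k+k'\le M$. In the second case $e\le M^2/4$ and $k\le M/2$. In both cases,

$$e+k(M/2+1)\le N.\tag{1}$$

Let $I$ be the vertical side of $R$ at $p$, and let $z$ be its other endpoint. Put $F=f^k$. Since $I$ is an initial segment of a separatrix fixed by $F$, we have $F(I)\subset I$.

*Step 1: there are few return times.* Follow each horizontal separatrix, and both horizontal rays from $z$, until it first meets the interior of $I$. Discard any ray that reaches a singularity first. Mark each arrival point on the side of $I$ where the ray arrives. There are at most $M+2$ marks, and they cut the two sides of $I$ into at most $M+4$ open intervals.

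A horizontal ray leaving one of these intervals cannot meet $z$ or a singularity before returning to the interior of $I$, since its starting point is unmarked. It does return, by (F2). So the rays from one interval travel in parallel to another such interval, sweeping out an open rectangle disjoint from $I$. Call this rectangle a *strip*.

Each strip uses two intervals. We obtain disjoint strips $B_1,\dots,B_r$, numbered so that their widths satisfy

$$w_1\le\dots\le w_r,\qquad r\le M/2+2.$$

The segment $I$ cuts every regular leaf into cross-sections of strips. In particular, the union of the strips is dense.

*Step 2: $w_{j+1}\le\lambda^kw_j$ for $j<r$.* Let $C$ be the closure of $B_1\cup\dots\cup B_j$. If $F(C)\subset C$, then $C$ contains arbitrarily long horizontal segments. These miss the open set $B_r$, contrary to (F2). Hence for some $a\le j$ the open set $F(B_a)$ is not contained in $C$, and so it meets a strip $B_b$ with $b>j$.

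Compare the two cross-sections through a common point. That of $F(B_a)$ has both ends in $F(I)\subset I$, while the open cross-section of $B_b$ misses $I$. So the first contains the second, and

$$w_{j+1}\le w_b\le\lambda^kw_a\le\lambda^kw_j.$$

*Step 3: $w_1\le\lambda^ed$.* The point $z$ lies at distance $d$ along a horizontal separatrix from $q$. The point $f^e(z)$ lies at distance $\lambda^ed$ along the same separatrix, and also in the interior of $I$. Slide the horizontal segment from $z$ to $f^e(z)$ slightly, in the vertical direction that moves $z$ into $I$. This gives a regular segment of length less than $\lambda^ed$ with both ends on $I$. It contains a cross-section of a strip, so $w_1\le\lambda^ed$.

The three steps and (1) give

$$w_r\le\lambda^{k(r-1)+e}d\le\lambda^Nd.$$

A closed regular segment that misses $I$ is shorter than $w_r$. This proves the first assertion.

Finally, a regular cross-section of $F(B_r)$ has both ends on $I$ and is longer than $w_r$. It therefore consists of at least two cross-sections of strips. Since $k\le e$, Step 2 and (1) give

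$$2w_1\le\lambda^kw_r\le\lambda^{kr}w_1\le\lambda^Nw_1.\qquad\square$$

### Cutting a corner

For a saddle connection $\sigma$, let $W(\sigma)$ be the supremum of the widths of right triangles whose hypotenuse is a subsegment of $\sigma$. Then

$$0<W(\sigma)<\infty,\qquad W(f\sigma)=\lambda W(\sigma).$$

**Lemma 2.** *If the saddle connections $\sigma$ and $\tau$ do not cross, then $W(\tau)\le(\lambda^N+3)\,W(\sigma)$.*

*Proof.* Write $W=W(\sigma)$. We first show:

$$\text{every regular horizontal segment of length }(\lambda^N+2)W\text{ meets }\sigma.\tag{2}$$

Grow a rectangle $Q$ with one corner at an endpoint of $\sigma$ and with its diagonal along $\sigma$. Stop when a second singular point first appears on its boundary. This happens at the latest when the diagonal is all of $\sigma$. Half of $Q$ is a right triangle with hypotenuse in $\sigma$, so $Q$ has width at most $W$.

By (F2), the two singular points are not on a common horizontal or vertical line of $Q$. They are therefore opposite corners of a subrectangle $R\subset Q$.

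Take a segment as in (2). By Lemma 1, its middle part of length $\lambda^NW$ meets $R$. The whole segment then contains a full cross-section of $Q$, so it meets the diagonal of $Q$. This proves (2).

Now suppose that a right triangle $\Delta$ with hypotenuse in $\tau$ has width greater than $(\lambda^N+3)W$. Shrinking $\Delta$ slightly, we may assume that its horizontal leg is regular. By (2), $\sigma$ crosses this leg at an interior point whose distance along the leg from the right-angle vertex exceeds $W$.

Follow $\sigma$ from that point into $\Delta$. It cannot end in the interior, which has no singularities. It cannot reach the interior of the hypotenuse, since it does not cross $\tau$. So it reaches the vertical leg. It thereby cuts off a right triangle with hypotenuse in $\sigma$ and width greater than $W$, a contradiction. $\square$

### Proof of the lower bound

Fix a curve $\alpha$ and a saddle connection $\sigma$ in a geodesic representative of it. For $j\ge1$, let $\alpha=\alpha_0,\dots,\alpha_D=f^j\alpha$ be a shortest path in the curve graph. Choose a saddle connection in a geodesic representative of each curve on the path, starting with $\sigma$ and ending with $f^j\sigma$.

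By (F3), consecutive choices do not cross. Lemma 2 gives

$$\lambda^jW(\sigma)=W(f^j\sigma)\le(\lambda^N+3)^D\,W(\sigma).$$

Taking logarithms, we obtain

$$\ell(f)\ge\frac{\log\lambda}{\log(\lambda^N+3)}.\tag{3}$$

The proof of Lemma 2 produces a rectangle to which Lemma 1 applies, so $\lambda^N\ge2$. Hence $\lambda^N+3\le\lambda^{3N}$, and $\ell(f)\ge1/(3N)$. $\square$

## 3. The upper bound

Realize $S$ as the compact Riemann surface $y^2=x^{2g+1}-1$. It is the double cover of the sphere branched over $\infty$ and the powers of $\zeta=e^{2\pi\sqrt{-1}/(2g+1)}$.

For $j\in\mathbb Z$, let $\gamma_j$ be the curve lying over the short arc of the unit circle from $\zeta^{2j}$ to $\zeta^{2j+1}$. It depends only on $j$ modulo $2g+1$, and all $2g+1$ arcs occur. Two distinct such curves cross once if their arcs share an endpoint, and are disjoint otherwise. Thus

$$i(\gamma_a,\gamma_b)=\begin{cases}1&\text{if }b-a\equiv g\text{ or }g+1\pmod{2g+1},\\0&\text{otherwise.}\end{cases}\tag{4}$$

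The complement of these curves consists of three discs: two over $|x|<1$ and one over $|x|>1$. So they *fill*: every curve has positive intersection number with some $\gamma_j$.

The rotation $\rho(x,y)=(\zeta^2x,y)$ sends $\gamma_j$ to $\gamma_{j+1}$. Let $T_j$ be the **square** of the positive Dehn twist about $\gamma_j$, so that $\rho T_j=T_{j+1}\rho$. Define

$$h=\rho T_0=T_1\rho.$$

**Lemma 3.** *The mapping class $h$ is pseudo-Anosov.*

*Proof.* We use the following inequality [FM, Proposition 3.4]. If $P$ is the product of the $n_s$-th powers of the Dehn twists about disjoint curves $a_s$, with all $n_s>0$, then for all curves $\delta,\beta$,

$$\sum_s n_s\,i(a_s,\delta)\,i(a_s,\beta)\le i(P\delta,\beta)+i(\delta,\beta).$$

By (4), $h\gamma_j=\gamma_{j+1}$ for $|j|<g$. Put $\delta=h^{-g}\gamma_0$. Since $\gamma_{-g}=\gamma_{g+1}$, we have

$$\delta=T_0^{-1}\gamma_{-g},\qquad h^{g+1}\gamma_0=T_1\gamma_{g+1}=T_1T_0\,\delta.$$

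The curves $\gamma_0$ and $\gamma_1=h\gamma_0$ are disjoint. Each is fixed by $T_0$ and meets $\gamma_{-g}$ once, so each meets $\delta$ once. With $P=T_1T_0$, the inequality becomes

$$2\,i(\gamma_0,\beta)+2\,i(h\gamma_0,\beta)\le i(h^{g+1}\gamma_0,\beta)+i(h^{-g}\gamma_0,\beta).\tag{5}$$

If $h$ is not pseudo-Anosov, the Nielsen–Thurston classification gives a finite $h$-orbit $O$ of curves. The number $t=\sum_{\beta\in O}i(h^j\gamma_0,\beta)$ is independent of $j$. Summing (5) over $O$ gives $4t\le2t$, so $t=0$.

Thus every curve of $O$ is disjoint from $\gamma_0$, and $h$ agrees with $\rho$ on $O$. So $O$ is $\rho$-invariant, and its curves are disjoint from every $\gamma_j$. This contradicts filling. $\square$

**Lemma 4.** *For $m=g^2-g-1$, we have $i(\gamma_0,h^m\gamma_0)=0$.*

*Proof.* Let $\Gamma=\{ug+v(g+1):u,v\in\mathbb Z_{\ge0}\}$. A sum of $j$ generators lies between $jg$ and $j(g+1)$, and $(g-2)(g+1)<m<(g-1)g$. So $m\notin\Gamma$. Moreover,

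$$a\in\Gamma,\quad b\notin\Gamma,\quad a<b\quad\Longrightarrow\quad i(\gamma_a,\gamma_b)=0.\tag{6}$$

Indeed, otherwise (4) shows that $b-a$ is $g$ or $g+1$ plus a nonnegative multiple of $2g+1$, which puts $b$ in $\Gamma$.

We have $h^m=T_1T_2\cdots T_m\,\rho^m$. By (6), each factor $T_a$ with $a\in\Gamma$ commutes with every later factor $T_b$ with $b\notin\Gamma$. Hence $T_1\cdots T_m=UV$, where $U$ collects the factors with index outside $\Gamma$ and $V$ those with index in $\Gamma$, each in their original order.

Since $0\in\Gamma$ and $m\notin\Gamma$, (6) also shows that $U$ fixes $\gamma_0$, that $V$ fixes $\gamma_m$, and that $i(\gamma_0,\gamma_m)=0$. Therefore

$$i(\gamma_0,h^m\gamma_0)=i(\gamma_0,UV\gamma_m)=i(U^{-1}\gamma_0,V\gamma_m)=i(\gamma_0,\gamma_m)=0.\qquad\square$$

By Lemma 4 and the triangle inequality, $d_{\mathcal C}(\gamma_0,h^{jm}\gamma_0)\le j$ for all $j\ge1$. Together with Lemma 3, this gives

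$$L_g\le\ell(h)\le\frac1{g^2-g-1}.$$

The Theorem, and with it (GT), is proved. $\square$

## 4. Two supplements

Neither supplement is needed for (GT). Both use Penner's inequality [Pe]: a pseudo-Anosov map of a surface of genus $g$ with $n$ punctures satisfies $\lambda^{12g-12+4n}\ge2$.

**A sharper constant.** From $\lambda^M\ge2$ and $M\ge8$ we get

$$\lambda^{N+1}-\lambda^N\ge\lambda^N\log\lambda\ge2^{M/2+2}\,\frac{\log2}{M}>3.$$

So (3) gives $\ell(f)>1/(N+1)$, and hence

$$L_g\ge\frac1{18\chi^2+12|\chi|+1}.$$

**Punctured surfaces.** Suppose there are $n\ge1$ punctures and $3g-3+n\ge2$. Fill in the punctures and count them as singularities. The Euler–Poincaré formula gives (F1) with $M=12g-12+4n=6|\chi|-2n\ge8$. Fact (F2) is unchanged. Fact (F3) holds for nonperipheral curves, with geodesics taken in the metric completion of the universal cover [DLR, §2; MT, §2].

Section 2 and the preceding computation then apply verbatim, with $N=\frac12M^2+2M\le18\chi^2-2$. Every pseudo-Anosov map therefore has $\ell(f)>1/(18\chi^2-1)$. This also recovers the punctured lower bound $1/(18\chi^2+6|\chi|)$ stated in the January 2011 version of [GT].

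## References

- **[DLR]** M. Duchin, C. J. Leininger, K. Rafi, *Length spectra and degeneration of flat metrics*, Invent. Math. 182 (2010).
- **[Fa]** A. Fathi, *Dehn twists and pseudo-Anosov diffeomorphisms*, Invent. Math. 87 (1987).
- **[FLP]** A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).
- **[FM]** B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- **[GT]** V. Gadre, C.-Y. Tsai, *Minimal pseudo-Anosov translation lengths on the complex of curves*, arXiv:1101.2692; Geom. Topol. 15 (2011), 1297–1312.
- **[HK]** E. Hironaka, E. Kin, *A family of pseudo-Anosov braids with small dilatation*, Algebr. Geom. Topol. 6 (2006).
- **[KS]** E. Kin, H. Shin, *Small asymptotic translation lengths of pseudo-Anosov maps on the curve complex*, arXiv:1707.05983.
- **[MM]** H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999), 103–149.
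- **[MSTY]** D. Margalit, B. Strenner, S. J. Taylor, S. Ö. Yurttaş, *Quadratic-time computations for pseudo-Anosov mapping classes*, arXiv:2408.07596.
- **[MT]** Y. Minsky, S. J. Taylor, *Fibered faces, veering triangulations, and the arc complex*, Geom. Funct. Anal. 27 (2017).
- **[Pe]** R. C. Penner, *Bounds on least dilatations*, Proc. Amer. Math. Soc. 113 (1991), 443–450.
- **[St]** B. Strenner, *Fibrations of 3-manifolds and asymptotic translation length in the arc complex*, arXiv:1810.07236.
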